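\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}

\title{Metric matching mechanisms: truthfulness, envy-freeness and distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study the assignment of $n$ items to $n$ agents who rank the items by distance in an unknown metric space. The distortion of a mechanism is the worst-case ratio of its expected total distance to the minimum. Charikar, Haqi, Hastings, Huang and Ramakrishnan conjecture that every truthful, ex post efficient mechanism has nearly linear distortion, and they prove a lower bound of $2^{\Omega(\sqrt{\log n})}$. I prove a lower bound of $n^{1/2-o(1)}$. If one agent's report has only a subpolynomial influence on any group of identical agents, the bound rises to $n^{1-o(1)}$, which Random Serial Dictatorship attains. Without that condition the conjecture remains open. For envy-free, ex post efficient mechanisms, I show that the optimal distortion is $2^{\Theta(n)}$.

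\medskip\noindent\textit{JEL classification:} C78, D47, D63

\noindent\textit{Keywords: Random assignment, metric distortion, Random Serial Dictatorship, Probabilistic Serial}
\end{abstract}

\bigskip

A family that loses its seat at the nearest school applies to the next one. There it may displace another family, which then travels further still. An authority that collects only rankings cannot tell which of these moves are long. It may therefore turn a small local shortage into a large total cost.

The metric distortion framework measures this loss. Agents and items lie in a metric space, the mechanism sees only the rankings, and its expected total distance is compared with the minimum. Random Serial Dictatorship (RSD) is truthful and has distortion at most $n$ \citep{CFFHT}. No truthful mechanism is known to do substantially better. \citet[Open Problem 2]{AFSV} ask how much truthfulness costs in this problem. \citet[Conjecture 1]{CHHHR} propose an answer: every mechanism that is truthful in expectation and ex post Pareto optimal has distortion $\widetilde\Omega(n)$. Their lower bound, $2^{\Omega(\sqrt{\log n})}$, is smaller than every power of $n$.

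I prove three lower bounds for ex post Pareto optimal mechanisms.
\begin{enumerate}
\item Every truthful mechanism has distortion at least $n^{1/2-o(1)}$.
\item Suppose also that one agent's report changes by at most $K$ the expected number of well-served members of any group of identical agents. Then the distortion is at least $(n/K)^{1-o(1)}$. RSD satisfies this condition with $K=1$, so it is optimal in this class up to a factor $n^{o(1)}$.
\item Every envy-free mechanism has distortion $2^{\Omega(n)}$. The Probabilistic Serial rule (PS) is therefore optimal among such mechanisms, up to the base of the exponential.
\end{enumerate}
The first two results fall short of the conjecture. The first gives half of the conjectured exponent. The second gives the whole exponent, but for a restricted class. The third settles the corresponding question for envy-freeness.

All three bounds come from one family of markets. Displaced agents pass through a sequence of branching stages, and the branches are reunited at the end of each stage. If displaced agents do not envy their neighbors, the total distance they travel grows from stage to stage. Truthfulness does not imply the absence of envy. However, it implies an approximate version on average, once the number of agents at each location is made slightly random.

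The closest work is \citet{CHHHR}. They show that the distortion of RSD is $\Omega(n/\sqrt{\log n})$ and that of PS is $\Theta((10/9)^{n/2})$. They also give a mechanism, not required to be truthful, with distortion $O(n^{0.793})$. I use two of their ideas: letting the cascade of displacements branch, and letting an agent impersonate a neighboring group. They use branching to analyze particular mechanisms, and impersonation on a line to obtain their bound for all truthful mechanisms. That bound extends to envy-free mechanisms and, unlike mine, does not need Pareto optimality. For \emph{deterministic} truthful and Pareto optimal mechanisms they prove the tight bound $2^n-1$.

The cascade with doubling distances goes back to \citet{KP}. \citet{CFFHT} and \citet{GK} replace single agents by groups and obtain a lower bound of $\Omega(n^{0.29})$ for RSD. \citet{ACR} prove a lower bound of $\Omega(\log n)$ for all mechanisms.

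A lower bound for RSD does not transfer automatically to other mechanisms. \citet{Bade} shows that every deterministic truthful, efficient and non-bossy mechanism becomes RSD when the agents' roles are randomized. But \citet{BE} construct truthful, ex post efficient mechanisms that treat equals equally and differ from RSD.

Incentives and envy-freeness are known to be related in large markets \citep{JK,AB}, and my influence condition is similar in spirit to the regularity condition of \citet{LP}. Those results are asymptotic approximations. Here the relevant probabilities are polynomially small, so I need multiplicative control of the error. I obtain it from geometric noise, a device familiar from differential privacy \citep{GRS}.

Section \ref{sec:example} illustrates the argument, and Section \ref{sec:setup} gives the definitions. Section \ref{sec:market} constructs the markets and states the lemma behind all three bounds. Sections \ref{sec:truthful}, \ref{sec:influence} and \ref{sec:envy} apply it. Section \ref{sec:discussion} discusses the limits of the method, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

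\section{An example}\label{sec:example}

\begin{example}
There are $N$ agents at a site $\rho$ that has no items. Three sites, $u_1$, $u_2$ and $h$, are at distance 1 from $\rho$ and at distance 2 from each other. Each has $N$ items. Sites $u_1$ and $u_2$ also have $N$ agents each, and $h$ has none. The agents at $\rho$ rank the sites in the order $u_1,u_2,h$. The optimal matching sends them to $h$ and costs $N$.

Let $F_i$ be the expected number of agents at $u_i$ who do not get an item there. Agents from $\rho$ take at most $F_i$ items at $u_i$ in expectation. Suppose that they envy no one. Then an agent from $\rho$ is no more likely to miss $u_1$ than an agent from $u_1$ is. She is also no more likely to miss both $u_1$ and $u_2$ than an agent from $u_2$ is to miss $u_2$. Hence
\[
N-F_1\le F_1,\qquad N-F_1-F_2\le F_2 .
\]
It follows that $F_1+F_2\ge 3N/4$. These newly displaced agents travel a total distance of at least $3N/2$, which exceeds the optimum. Had $u_1$ and $u_2$ been a single site of size $2N$, the same reasoning would give only $2N/3$ displaced agents. Splitting the neighbors into small sites thus strengthens the effect.

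Now suppose that the mechanism is truthful rather than envy-free, and that it treats identical agents equally. An agent from $\rho$ can report the ranking of the agents at $u_1$, and this must not help her. We obtain a similar inequality, but its two sides refer to different profiles: in the second profile, $u_1$ has one more agent. The mechanism may treat the two profiles very differently. To prevent this, move a random number of agents from $\rho$ to $u_1$ in advance. If that number has a slowly decaying geometric distribution, the two profiles are almost equally likely, and the inequality holds approximately on average.
\end{example}

\section{Setup}\label{sec:setup}

There are $n$ agents and $n$ items, located in a metric space with distance $d$. Several of them may share a location. Each agent $i$ has a strict ranking of the items that is \emph{consistent} with $d$: if she ranks $x$ above $y$, then $d(i,x)\le d(i,y)$.\footnote{Ties in distance play no essential role. Adding to each agent--item distance an amount in $[\varepsilon,2\varepsilon]$ that increases with the item's rank removes them and preserves the triangle inequality.} A \emph{top set} of a ranking consists of its $k$ best items, for some $k\geq 0$.

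A mechanism maps each profile of rankings to a lottery over perfect matchings. The cost of a matching is the sum of the distances between matched pairs, and $\OPT$ is the minimum cost. The \emph{distortion} of a mechanism is the least $D$ such that its expected cost is at most $D\cdot\OPT$ for every profile and every consistent metric.

\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{efficient} if it selects only matchings that are Pareto optimal for the reported rankings;
\item \emph{truthful} if no misreport raises an agent's probability of receiving an item from any given top set of her true ranking;
\item \emph{envy-free} if, for every agent $i$ and every top set $S$ of her ranking, no other agent is more likely than $i$ to receive an item from $S$.
\end{itemize}
\end{definition}

The last two conditions are equivalent to truthfulness and envy-freeness in expected distance for all consistent metrics. They imply the expected-distance versions by summation by parts. For the converse, place agent $i$ at distance 1 from $S$ and at distance 2 from the other items, and let all other agent--item distances be 1.

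A truthful mechanism can be made \emph{anonymous} by renaming the agents uniformly at random before running it. This preserves truthfulness and efficiency and does not increase the distortion. In an anonymous mechanism, an agent's lottery depends only on her report and on the multiset of the other reports.

\section{A market with repeated branching}\label{sec:market}

Fix $\kappa\in\{2,3\}$ and a positive integer $j$. Define
\begin{equation}\label{eq:constants}
g=\left\lceil (\ee/\kappa)^j\right\rceil,\qquad
\mu=\frac{1}{36j}\left(\frac{\ee^{1-1/\kappa}}{\kappa}\right)^{j},\qquad
\theta=2^{1/j}.
\end{equation}
Note that $\mu<1/3$ and $\theta\le 2$. Choose a multiple $m$ of 6 so large that, with $T=jm/\kappa$,
\begin{equation}\label{eq:leaves}
\frac{(\ee/\kappa)^j}{6j}\le \binom{T}{j}m^{-j}\le (\ee/\kappa)^j .
\end{equation}
This is possible because the middle term is at most $(j/\kappa)^j/j!$ and converges to it as $m\to\infty$, while $(j/\ee)^j\le j!\le 3j(j/\ee)^j$. The market has two more parameters: the number of stages $L\geq1$ and a positive multiple $N$ of $m^j$.

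\paragraph{Sites.} Each stage $s\in\{0,\dots,L-1\}$ is a rooted tree of sites. It has one site for every sequence $(t_1,\dots,t_k)$ of positive integers with $0\le k\le j$ and $t_1+\dots+t_k\le T$. This site has \emph{depth} $k$ and \emph{budget} $b=T-(t_1+\dots+t_k)$. The empty sequence is the root $\rho_s$. Ancestors are always taken within a stage.

If $k<j$, the \emph{successors} of the site are $(t_1,\dots,t_k,t)$ for $t=1,\dots,b$, in this order. The $\binom{T}{j}$ sites of depth $j$ are called \emph{leaves}. The only successor of a leaf is the next root $\rho_{s+1}$. The final root $\rho_L$ has no successors and is treated as a site of depth 0 in stage $L$. An \emph{arc} is a pair $(v,u)$ in which $u$ is a successor of $v$. Let $\nu$ be the number of sites in one stage $s<L$. It depends only on $j$, $\kappa$ and $m$.

A site $v$ of depth $k$ in stage $s$ has size $q_v=Ng^s/m^k$. It holds $q_v$ agents and $q_v$ items, with one exception: the $N$ items of $\rho_0$ are placed at an extra site $h$, which has no agents. So far there are at most $(\nu L+1)Ng^L$ agents. To reach exactly $n$, I add a \emph{padding} site with equally many agents and items, and no ancestors or successors. The total number of sites is $Q=\nu L+3$.

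\paragraph{Distances.} Join each site of depth $k$ in stage $s$ to each of its successors by an edge of length $2^{sj+k}$. Join each root $\rho_s$ to $h$ by an edge of length $2^{sj}$, and the padding site to $h$ by an edge of length $2^{Lj}$. Distances are shortest-path distances.

\paragraph{Rankings.} The agents at a site $v$ all rank the sites in the following order:
\begin{enumerate}
\item $v$ itself;
\item the ancestors of $v$, from its parent to the root;
\item the successors of $v$, in their order;
\item $h$;
\item all other sites, by distance.
\end{enumerate}
The items at a site are ranked consecutively in a fixed order. Claim \ref{cl:metric} in the appendix verifies that these rankings are consistent with the distances.

Let $Z_v$ be the set of items at $v$. Let $S_{v,t}$ be the set of items at $v$, at its ancestors and at its first $t$ successors. These are top sets for the agents at $v$.

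\paragraph{Perturbations.} Let $a=(a_{vu})$ assign a nonnegative integer to each arc, and let $|a|$ be the sum of its entries. The market $P(a)$ is obtained by moving, for each arc, $a_{vu}$ of the original agents of $v$ to $u$, where they adopt the ranking of $u$. I use this only when no site gives up more agents than it has. Giving every agent an item from her original site, or from $h$ if that site is $\rho_0$, shows that
\begin{equation}\label{eq:opt}
\OPT\le N+|a|\,2^{Lj}\qquad\text{in }P(a).
\end{equation}

Now draw $a$ from some distribution, possibly degenerate, and run a mechanism on $P(a)$. Let $F_v$ be the expected number of agents at $v$ who receive no item from $Z_v$. Let $M_{v,t}$ be the expected number of agents at $v$ who receive no item from $S_{v,t}$.

\begin{lemma}\label{lem:cascade}
Suppose that the mechanism is efficient and that $\Delta\ge |a|(Q+1)$ for every $a$ in the support. Suppose also that, whenever $u$ is the $t$-th successor of $v$,
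\begin{equation}\label{eq:noenvy}
M_{v,t}\le \theta\,\frac{q_v}{q_u}\,F_u+\Delta .
\end{equation}
Then the expected cost is at least $2^{Lj}\left(\mu^LN-4\nu\Delta\right)$.
\end{lemma}

Condition \eqref{eq:noenvy} says that the agents at $v$ have little envy for the agents at $u$. Under it, each stage passes on at least a fraction $\mu$ of the displaced agents, up to an additive error. Meanwhile distances grow by the factor $2^j$ and sizes by the factor $g$. For $\kappa=2$, these three rates satisfy
\begin{equation}\label{eq:rates}
2^j\mu=\frac{\ee^{j/2}}{36j},\qquad g/\mu\le 72j\,\ee^{j/2},\qquad 2^jg\le 2\ee^{j}.
\end{equation}
The first expression is the growth of the cost. The other two govern the size of the market in the next two sections.

Reuniting the branches keeps the number of sites small, but it comes at a price. A leaf and the next root are joined by an edge as long as the edges that follow it, so one step in each stage does not double the distance. In return, the agents at a root need not rank the preceding leaves early. This is what lets efficiency rule out almost all backward moves.

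\section{Truthful mechanisms}\label{sec:truthful}

\begin{theorem}\label{th:truthful}
For every $\eta>0$ there is $c>0$ such that, for every $n$, every truthful and efficient mechanism has distortion at least $c\,n^{1/2-\eta}$.
\end{theorem}

The proof draws the numbers $a_{vu}$ independently from a truncated geometric distribution. As in the example, this gives \eqref{eq:noenvy} with a polylogarithmic $\Delta$. By \eqref{eq:opt}, the moved agents raise the optimum to about $2^{Lj}$. I therefore take $N$ of the same order. The market then has about $(2^jg)^L$ agents, and the ratio of cost to optimum is about $(2^j\mu)^L$. By \eqref{eq:rates}, the second quantity is close to the square root of the first when $j$ is large.

\section{Mechanisms with bounded influence}\label{sec:influence}

Random perturbations are needed only because a mechanism may react sharply to a single report. The next definition measures that reaction.

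\begin{definition}
A mechanism has \emph{influence at most $K$} if the following holds at every profile. Let $G$ be a set of agents who report the same ranking, and let $S$ be a top set of that ranking. If one agent outside $G$ changes her report, the expected number of members of $G$ who receive an item from $S$ changes by at most $K$.
\end{definition}

Every mechanism has influence at most $n$, and RSD has influence at most 1 (Claim \ref{cl:rsd}). Renaming the agents at random preserves any bound on influence.

\begin{theorem}\label{th:influence}
For every $\eta>0$ there is $c>0$ such that, for every $n$ and every $K\ge1$, every truthful and efficient mechanism with influence at most $K$ has distortion at least $c\,(n/K)^{1-\eta}$.
\end{theorem}

Here the unperturbed market suffices, and $N$ needs only to be large enough for about $K$ displaced agents to reach the last root. The market then has about $K(g/\mu)^L$ agents.

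Since RSD has distortion at most $n$, the optimal distortion among truthful and efficient mechanisms with influence $n^{o(1)}$ is $n^{1-o(1)}$. Equivalently, a truthful and efficient mechanism with distortion $O(n^{1-\delta})$ must let a single report move $n^{\delta-o(1)}$ identical agents, in expectation, into or out of one of their top sets.

\section{Envy-free mechanisms}\label{sec:envy}

\begin{theorem}\label{th:envy}
There are $c>0$ and $\beta>1$ such that, for every $n$, every envy-free and efficient mechanism has distortion at least $c\,\beta^n$.
\end{theorem}

Envy-freeness gives \eqref{eq:noenvy} with no error at all. The number of displaced agents may then become exponentially small without disturbing the argument, and the stages need not grow. With $\kappa=3$, all stages have the same size, while the cost still grows by a constant factor in each.

PS is envy-free and efficient \citep{BM}, and its distortion is $O((10/9)^{n/2})$ \citep[Theorem 2]{CHHHR}. The optimal distortion of an envy-free and efficient mechanism is therefore $2^{\Theta(n)}$. Among efficient mechanisms, exact envy-freeness is exponentially more expensive than truthfulness.

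\section{Discussion}\label{sec:discussion}

\subsection{The gap between Theorems \ref{th:truthful} and \ref{th:influence}}

Moving one agent across an edge raises the optimum by up to the length of that edge. Once the last edges are perturbed, the ratio that the proof certifies is at most the number of displaced agents at the last root. The proof of Theorem \ref{th:truthful} must therefore deliver polynomially many agents there, whereas the proof of Theorem \ref{th:influence} needs only about $K$. This is the source of the square root. I do not know whether a mechanism with large influence can exploit the difference.

\subsection{The role of efficiency}

Efficiency is used only in Claim \ref{cl:backward}, which says that few agents receive items at ancestors of their site. Without it, a mechanism could satisfy \eqref{eq:noenvy} by letting neighboring groups exchange items. The agents at $u$ would then be displaced backward instead of forward, and the cascade would stop. My arguments give no bound for mechanisms that make such exchanges.

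\section{Conclusion}\label{sec:conclusion}

An efficient mechanism that sees only rankings must pay for good incentives with a polynomial loss in total distance. If individual reports have little influence on others, the loss is essentially that of Random Serial Dictatorship. If the mechanism must be envy-free, the loss is exponential. For general truthful and efficient mechanisms, the optimal distortion lies between $n^{1/2-o(1)}$ and $n$.

\appendix
\section*{Appendix: Omitted proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1\quad Proofs from Section \ref{sec:market}}

\begin{claim}\label{cl:metric}
Let $v$ have depth $k$ in stage $s$. The sites at distance less than $2^{sj+k}$ from $v$ are $v$ and its ancestors. The successors of $v$ and the site $h$ are at distance exactly $2^{sj+k}$. The rankings are consistent with the distances.
\end{claim}

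\begin{proof}
Write $r=2^{sj}$, and call $v$ and its ancestors the \emph{chain}. The only edges within the chain are tree edges, and the tree path from $v$ to the chain site of depth $i$ has length $(2^k-2^i)r$. Every edge from that site to a site outside the chain has length at least $2^ir$. For the root, this includes the edges to $h$ and to the preceding leaves, which have length $r$. Hence every path that leaves the chain has length at least $2^kr$.

The edges from $v$ to its successors attain this length, and so does the path to $h$ through the root. Consistency for the agents at $v$ follows. It also holds at the padding site, whose only neighbor is $h$.
\end{proof}

In a \emph{serial dictatorship}, agents choose their favorite remaining items in a fixed order. Every Pareto optimal matching is the outcome of a serial dictatorship \citep{AS}. The next claim is a version of a standard coupling of two greedy runs; see, for example, \citet{GL}. I write $\mathbf 1_X$ for the unit vector indexed by $X$.

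\begin{claim}\label{cl:coupling}
Partition the items into $Q$ blocks, and suppose that all rankings list each block consecutively. Run a serial dictatorship with the same order on two profiles that differ in one agent's report. At every step, the two vectors that count the remaining items in each block are either equal or of the form $R+\mathbf 1_X$ and $R+\mathbf 1_Y$ with $R\geq0$. At most $Q+1$ agents receive items from different blocks in the two runs.
\end{claim}

\begin{proof}
The vectors are equal until the agent with the changed report chooses, and they have the stated form immediately afterwards. If they are equal at any later step, they remain equal.

Suppose that they are $R+\mathbf 1_X$ and $R+\mathbf 1_Y$ with $X\neq Y$. Consider the next agent's favorite among the blocks that are nonempty in at least one run. If it is nonempty in $R$, she chooses it in both runs. Otherwise it is, say, $X$, and $R_X=0$. She takes the last item of $X$ in the first run and an item of some other block $X'$ in the second. The new vectors are $R$ and $R+\mathbf 1_Y-\mathbf 1_{X'}$, which again have the stated form. Block $X$ is now empty in both runs, so this case occurs at most $Q$ times.
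\end{proof}

\begin{claim}\label{cl:backward}
In every Pareto optimal matching of $P(a)$, at most $|a|(Q+1)$ agents receive an item at an ancestor of their site.
\end{claim}

\begin{proof}
Take an order of the agents whose serial dictatorship produces the matching. First run it on $P(0)$. I show by induction along the order that every agent receives an item at her own site, at a successor, or at $h$.

Let the next agent $i$ be at $v$, and suppose that no item of $Z_v$ remains.

First, no item remains at an ancestor of $v$. This is vacuous if $v$ has no ancestors. Otherwise $v$ has equally many agents and items, and $i$ has not yet chosen. So some item of $Z_v$ went to an agent from another site. By induction, that site is the parent of $v$. That agent prefers all items at the ancestors of $v$ to those at $v$, so those items were already gone.

Second, an item remains at $h$. Among $i$ and the agents before her, call an agent \emph{displaced} if she found no item at her own site. At most $N$ displaced agents come from $\rho_0$. If another site $u$ has a displaced agent, then $Z_u$ is exhausted. Since $u$ has equally many agents and items, the number of its displaced agents is at most the number of outsiders who hold items of $Z_u$. Summing over the sites, the number of displaced agents exceeds by at most $N$ the number of displaced agents who hold items outside $h$. This excess consists of $i$ and the holders of items at $h$. Hence at most $N-1$ items at $h$ are taken.

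It follows that $i$ chooses an item at a successor or at $h$, which completes the induction.

Now pass from $P(0)$ to $P(a)$ by moving one agent at a time, keeping the order fixed. Apply Claim \ref{cl:coupling} with the sites as blocks. Each move affects the mover and changes the assigned site of at most $Q$ other agents. All but $|a|(Q+1)$ agents are therefore unmoved and assigned to the same site as in $P(0)$. For these agents, that site is not an ancestor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cascade}]
Claim \ref{cl:backward} gives, for every $v$,
\begin{equation}\label{eq:back}
M_{v,0}\ge F_v-\Delta .
\end{equation}
If $u$ is the $t$-th successor of $v$, then $M_{v,t-1}-M_{v,t}$ is the expected number of items of $Z_u$ held by agents from $v$. A site $u\ne\rho_0$ has $q_u$ items and at least $q_u-\Delta$ agents. Hence
\begin{equation}\label{eq:supply}
F_u\ge\sum_{(v,t)}\left(M_{v,t-1}-M_{v,t}\right)-\Delta,
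\end{equation}
where the sum is over the pairs such that $u$ is the $t$-th successor of $v$. Also $F_{\rho_0}\ge N-\Delta$, because $\rho_0$ has no items.

\emph{Step 1: from a root to the leaves.} Let $p=1/(1+\theta m)$, so that $p\le1/2$. Let $W(k,b)$ be the probability of at least $j-k$ successes in $b$ independent trials with success probability $p$. Then $W(j,b)=1$. For $k<j$ we have $W(k,0)=0$ and $W(k+1,b)\ge W(k,b)$, and
\[
W(k,b+1)=p\,W(k+1,b)+(1-p)\,W(k,b).
\]
For a site $v$ with depth $k$ and budget $b$, write $W_v=W(k,b)$.

Let $v$ have depth $k<j$ and budget $b$, and let $u$ be its $t$-th successor. Then $q_v/q_u=m$. By \eqref{eq:supply} and \eqref{eq:noenvy},
\[
F_u+M_{v,t}\ge M_{v,t-1}-\Delta,\qquad F_u\ge p\,(M_{v,t-1}-2\Delta).
\]
Put $\omega=W_u=W(k+1,b-t)$ and $\omega'=W(k,b-t)$, so that $0\le\omega'\le\omega\le1$. Then
\begin{align*}
\omega F_u+\omega' M_{v,t}
&=(\omega-\omega')F_u+\omega'(F_u+M_{v,t})\\
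&\ge\big(p\,\omega+(1-p)\,\omega'\big)M_{v,t-1}-\big(2p(\omega-\omega')+\omega'\big)\Delta\\
&\ge W(k,b-t+1)\,M_{v,t-1}-\Delta .
\end{align*}
Sum over $t=1,\dots,b$. The terms in $M$ telescope, and $W(k,0)=0$. With \eqref{eq:back}, this gives
\[
\sum_{u\text{ successor of }v}W_uF_u\ge W_vF_v-(b+1)\Delta .
\]
The inequality is trivial if $b=0$. Summing it over the sites of depth less than $j$ in stage $s$ yields
\begin{equation}\label{eq:tree}
\sum_{v\text{ leaf}}F_v\ge W(0,T)\,F_{\rho_s}-2\nu\Delta .
\end{equation}
Since $\theta^j=2$ and $(1-p)^T=(1+1/(\theta m))^{-T}\ge \ee^{-j/\kappa}$, inequality \eqref{eq:leaves} gives
\[
W(0,T)\ge\binom Tj p^j(1-p)^{T-j}=\binom Tj(\theta m)^{-j}(1-p)^T\ge\frac{(\ee/\kappa)^j\,\ee^{-j/\kappa}}{12j}=3\mu .
\]

\emph{Step 2: from the leaves to the next root.} By \eqref{eq:leaves}, the total size of the leaves of stage $s$ is at most $Ng^{s+1}=q_{\rho_{s+1}}$. Use \eqref{eq:back}, then \eqref{eq:supply} and \eqref{eq:noenvy}:
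\begin{align*}
\sum_{v\text{ leaf}}F_v
&\le\sum_{v\text{ leaf}}(M_{v,0}-M_{v,1})+\sum_{v\text{ leaf}}M_{v,1}+\nu\Delta\\
&\le(1+\theta)F_{\rho_{s+1}}+(2\nu+1)\Delta\;\le\;3F_{\rho_{s+1}}+3\nu\Delta .
\end{align*}
Together with \eqref{eq:tree}, this gives $F_{\rho_{s+1}}\ge\mu F_{\rho_s}-2\nu\Delta$.

\emph{Step 3: iteration.} Since $\mu<1/3$,
\[
F_{\rho_L}\ge\mu^L(N-\Delta)-\frac{2\nu\Delta}{1-\mu}\ge\mu^LN-4\nu\Delta .
\]
By Claim \ref{cl:metric}, every item outside $\rho_L$ is at distance at least $2^{Lj}$ from $\rho_L$. The expected cost is therefore at least $2^{Lj}F_{\rho_L}$.
\end{proof}

\subsection*{A.2\quad Proofs from Sections \ref{sec:truthful}--\ref{sec:envy}}

For an anonymous mechanism, let $\varphi_v(S;a)$ be the probability that a given agent at $v$ in $P(a)$ receives no item from $S$. Let $n_v(a)$ be the number of agents at $v$ in $P(a)$.

\begin{claim}\label{cl:mimic}
Let the mechanism be truthful and anonymous, and let $u$ be the $t$-th successor of $v$. Whenever $P(a)$ and $P(a+\mathbf 1_{vu})$ are both defined,
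\[
\varphi_v(S_{v,t};a)\le\varphi_u(Z_u;a+\mathbf 1_{vu}).
\]
\end{claim}

\begin{proof}
Let an agent at $v$ in $P(a)$ report the ranking of $u$. Up to the names of the agents, the resulting profile is that of $P(a+\mathbf 1_{vu})$. By anonymity, she then misses $S_{v,t}$ with probability $\varphi_u(S_{v,t};a+\mathbf 1_{vu})$. By truthfulness, this is at least $\varphi_v(S_{v,t};a)$. It is at most $\varphi_u(Z_u;a+\mathbf 1_{vu})$, because $Z_u\subseteq S_{v,t}$.
\end{proof}

Distortion is always at least 1. It is therefore enough to prove each theorem for large $n$, or for large $n/K$ in Theorem \ref{th:influence}; the remaining cases are covered by decreasing $c$. I assume that $\eta<1/2$. Implicit constants depend only on $j$, $\kappa$ and $m$.

\begin{proof}[Proof of Theorem \ref{th:truthful}]
Assume that the mechanism is anonymous, and let $D$ be its distortion. Take $\kappa=2$. By \eqref{eq:rates}, we can fix $j$ so large that
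\[
\sigma:=\frac{\ln(2^j\mu)}{\ln(2\ee^j)}>\frac12-\eta .
\]
Let $L$ be the largest integer with $(\nu L+1)\,m^j(2\ee^j)^L\le n$, and set $N=m^j2^{Lj}$. By \eqref{eq:rates}, the market has at most $n$ agents before padding. Moreover, $L=(1+o(1))\ln n/\ln(2\ee^j)$, so that $(2^j\mu)^L=n^{\sigma-o(1)}$.

Let $\gamma=\sqrt\theta>1$ and $B=\lceil\log_\gamma n\rceil$. Draw the numbers $a_{vu}$ independently from $\{0,\dots,B\}$, giving the value $i$ a probability proportional to $\gamma^{-i}$. Denote the probability of the vector $a$ by $\pi(a)$. There are at most $2\nu L$ arcs, so $|a|\le\bar a:=2\nu LB=O(\log^2n)$.

Every site on an arc has size at least $2^{Lj}=n^{\Omega(1)}$. For large $n$, all markets in the support are therefore defined, and
\[
\frac{n_v(a)}{n_u(a')}\le\gamma\,\frac{q_v}{q_u}
\]
for every arc $(v,u)$ and all $a,a'$ in the support.

Let $u$ be the $t$-th successor of $v$. The event $a_{vu}=B$ has probability at most $\gamma^{-B}\le1/n$, so it contributes at most 1 to $M_{v,t}$. If $a_{vu}<B$, then $a^+=a+\mathbf 1_{vu}$ is in the support and $\pi(a)=\gamma\,\pi(a^+)$. By Claim \ref{cl:mimic},
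\begin{align*}
M_{v,t}&\le1+\sum_{a:\,a_{vu}<B}\pi(a)\,n_v(a)\,\varphi_u(Z_u;a^+)\\
&\le1+\gamma^2\frac{q_v}{q_u}\sum_{a:\,a_{vu}<B}\pi(a^+)\,n_u(a^+)\,\varphi_u(Z_u;a^+)
\;\le\;1+\theta\,\frac{q_v}{q_u}F_u .
\end{align*}
Thus Lemma \ref{lem:cascade} applies with $\Delta=\bar a(Q+1)=O(\log^3n)$. The expected cost, averaged over $a$, is at least
\[
2^{Lj}\left(m^j(2^j\mu)^L-O(\log^3n)\right)\ge2^{Lj}(2^j\mu)^L
\]
for large $n$. By \eqref{eq:opt}, every market in the support has $\OPT\le(m^j+\bar a)2^{Lj}$. Hence
\[
D\ge\frac{(2^j\mu)^L}{m^j+\bar a}=n^{\sigma-o(1)},
\]
which exceeds $n^{1/2-\eta}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:influence}]
Assume that the mechanism is anonymous. Take $\kappa=2$ and write $\Lambda=72j\,\ee^{j/2}$. By \eqref{eq:rates}, we can fix $j$ so large that
\[
\sigma:=\frac{\ln(2^j\mu)}{\ln\Lambda}>1-\eta .
\]
Set $N=m^j\lceil8\nu mK\mu^{-L}\rceil$. By \eqref{eq:rates}, the market has at most $CKL\Lambda^L$ agents before padding, for a constant $C$. Let $L$ be the largest integer for which this bound is at most $n$. Then $L=(1+o(1))\ln(n/K)/\ln\Lambda$ as $n/K\to\infty$.

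Use the unperturbed market, $a=0$. Let $u$ be the $t$-th successor of $v$. Apply the influence bound to the $q_u$ original agents at $u$ and their top set $Z_u$:
\[
q_u\,\varphi_u(Z_u;\mathbf 1_{vu})\le F_u+K .
\]
By Claim \ref{cl:mimic} and $q_v/q_u\le m$,
\[
M_{v,t}=q_v\,\varphi_v(S_{v,t};0)\le\frac{q_v}{q_u}F_u+mK .
\]
Lemma \ref{lem:cascade} applies with $\Delta=mK$, and the choice of $N$ ensures that $4\nu\Delta\le\mu^LN/2$. The expected cost is therefore at least $(2^j\mu)^LN/2$, while $\OPT\le N$. The distortion is at least $(2^j\mu)^L/2=(n/K)^{\sigma-o(1)}$.
\end{proof}

\begin{claim}\label{cl:rsd}
RSD has influence at most 1.
\end{claim}

\begin{proof}
Fix the order of the agents, and compare the runs before and after the change of report. A member of $G$ receives an item from $S$ exactly when such an item remains at her turn. Apply Claim \ref{cl:coupling} with each item as its own block. Once $S$ is exhausted in one run, at most one item of $S$ remains in the other, and at most one further member of $G$ can receive it. The two counts thus differ by at most 1 for every order, and hence also in expectation.
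\end{proof}

\begin{proof}[Proof of Theorem \ref{th:envy}]
Take $\kappa=3$, so that $g=1$ and
\[
2^j\mu=\frac{1}{36j}\left(\frac{2\ee^{2/3}}{3}\right)^j .
\]
Since $2\ee^{2/3}/3>1.29$, we can fix $j$ with $2^j\mu\ge2$. Set $N=m^j$, and let $L$ be the largest integer with $(\nu L+1)m^j\le n$. Then $L=\Omega(n)$.

Use the unperturbed market. Let $u$ be the $t$-th successor of $v$, and take any agent $i$ at $v$ and any agent $i'$ at $u$. By envy-freeness, $i$ is no more likely than $i'$ to miss $S_{v,t}$. Since $Z_u\subseteq S_{v,t}$, she is also no more likely to miss $S_{v,t}$ than $i'$ is to miss $Z_u$. Averaging over $i$ and $i'$ gives $M_{v,t}/q_v\le F_u/q_u$.

Lemma \ref{lem:cascade} applies with $\Delta=0$. The expected cost is at least $(2^j\mu)^LN\ge2^LN$, while $\OPT\le N$. The distortion is at least $2^L=2^{\Omega(n)}$.
\end{proof}

\end{document}
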